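\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dm}{\mathrm{dom}}

\title[Gap stability under long-range perturbations]{Long-Range Perturbations of Frustration-Free Spin Models with Gapped Ground States}
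\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ground state gap of a frustration-free quantum spin model with local topological quantum order and inverse polynomial local gaps is stable under perturbations that need not decay in space at all. It suffices that $\sup_x\sum_{X\ni x}|X|^p\|\Phi(X)\|$ be small for one fixed exponent $p$. This covers all summable few-body interactions, and in particular two-body couplings $r^{-\alpha}$ in the full range $\alpha>\nu$, where $\nu$ is the lattice dimension. The terms of the unperturbed Hamiltonian need not commute. For models with uniform local gaps and perturbations whose terms on balls of radius $n$ have norm at most $f(n)$, we show that $\sum_n n^\nu f(n)<\infty$ is the exact condition for stability. For such models this proves, with the optimal exponent, the power law stability asserted by Michalakis and Zwolak. Both results hold uniformly in finite volume and for the bulk gap. Examples show that $p\ge\nu-1$ is necessary, and this threshold is sharp for connected supports and uniform local gaps.
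\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stability of the gap and the range of the perturbation}

We consider quantum spin Hamiltonians
\[
H+V,\qquad V=\sum_X\Phi(X),
\]
on a lattice of dimension $\nu$. Here $H$ is finite-range, frustration-free and gapped, and $\Phi(X)$ acts on the spins in the finite set $X$. The gap is \emph{stable} for a class of perturbations if it stays open, uniformly in the size of the system, for all sufficiently small $\Phi$ in that class. We ask how large the class can be.

Bravyi, Hastings and Michalakis proved stability for topologically ordered Hamiltonians with commuting terms \cite{BHM,BH}. Michalakis and Zwolak removed commutativity, assuming local topological quantum order (LTQO) and a lower bound on the gaps of local Hamiltonians \cite{MZ}. Nachtergaele, Sims and Young extended this to general lattices and boundary conditions \cite[Theorem 6.8]{NSY2}, and later to the bulk gap \cite{NSY3}. These two papers are our starting point. In both, $\Phi$ must decay at least like a stretched exponential. The hypotheses on $H$ hold for quantum double models, Levin--Wen models and parent Hamiltonians of injective matrix product states; see \cite{NSY2} and, for LTQO in two-dimensional AKLT models, \cite{JNY}.

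It is stated in \cite{MZ} that terms supported on balls of radius $n$ may decay like $n^{-\alpha}$ with $\alpha>\nu+2$. The authors of \cite{NSY2} could not confirm this, because the usual Lieb--Robinson bounds for power laws are too weak to localize the spectral flow \cite[Section VI.E.1]{NSY1}. Teufel and Wessel have since constructed a quasi-local spectral flow for power laws, with $\alpha>3\nu+1$ for two-body terms \cite{TW}. They assume a gap along the path, and mention stability under superpolynomially decaying perturbations as a possible application.

Slower decay has been treated for special $H$. Lapa and Levin considered symmetric long-range perturbations of Ising models \cite{LL}. The result closest to ours is that of Yin and Lucas \cite{YL}; see also \cite{DKLOR}. They allow arbitrary supports $X$, provided that $H$ is a stabilizer Hamiltonian and $\Phi$ is small in a norm with the exponential weight $e^{c|X|}$.

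\subsection{Main results and the strategy of the proofs}

Put
\begin{equation}\label{pnorm}
\|\Phi\|_p=\sup_x\sum_{X\ni x}|X|^p\|\Phi(X)\|.
\end{equation}
One would hope that smallness of the local strength $\|\Phi\|_0$ is enough. We show that this is true for few-body terms and, with uniform local gaps, for homogeneous interactions supported on balls, but false in general. Suppose that $H$ satisfies LTQO and has local gaps of order at least $n^{-a}$ on balls of radius $n$ (Assumption \ref{ass}).

\begin{enumerate}
\item[(A)] \emph{There is a finite $p$ such that the gap is stable whenever $\|\Phi\|_p$ is small} (Theorem \ref{thm:main}). The diameter of $X$ plays no role. For $k$-body interactions $\|\Phi\|_p\le k^p\|\Phi\|_0$, so all summable couplings are allowed, including mean-field couplings and dipolar forces in two dimensions.
\item[(B)] \emph{If the term on each ball of radius $n$ has norm at most $f(n)$, the gap is stable whenever $\sum_n n^{\nu+a}f(n)$ is small} (Theorem \ref{thm:balls}). For $a=0$ this includes all powers $n^{-\alpha}$ with $\alpha>\nu+1$. It follows that any $p>\nu+a-1$ works for connected supports.
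\item[(C)] \emph{For $a=0$, neither summability in \textup{(A)} nor the condition in \textup{(B)} can be relaxed, and for $\nu\ge2$ no $p<\nu-1$ works in general} (Proposition \ref{prop:sharp}).
\end{enumerate}

We also need less LTQO than \cite{NSY2,NSY3}: any decay exponent larger than $\nu$ suffices. Our exponent $p$ in (A) is explicit but large, and we do not know the best one for disconnected supports. The ground state splitting in (A) is bounded by an arbitrary prescribed inverse power of the system size, which is weaker than the exponential bound of \cite{YL} for stabilizer codes. We do not treat symmetry breaking.

For (A) we do not use the spectral flow. Without spatial decay, supports can grow exponentially in time, and the weight functions of the spectral flow cannot decay exponentially. We return instead to the iterated rotations of \cite{BHM}, and feed in the large terms gradually, as in Moser's treatment of finitely differentiable problems \cite{Mo}. The main new step is the solution of the linearized problem by a random product of local contractions. Its action on the ground state relaxes at a rate given by the gap, while its support grows at a much smaller rate. The product is a Poisson representation of the imaginary time evolution, of the kind used in \cite{AN}. A second new step rewrites a rotated $n$-body observable at a cost polynomial in $n$. This is what replaces $e^{c|X|}$ by $|X|^p$.

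For (B) we use the spectral flow \cite{HW,BMNS} as in \cite{BH,MZ,NSY2}, but along a different path. We switch on the perturbation in order of increasing range. A term is then only ever transformed by dynamics of its own or shorter range, and no power of the range is lost.

\subsection{Summaries of the sections}

\begin{description}
\item[Section \ref{sec:frame}] We fix the setting and the assumptions, and express stability as a form bound.
\item[Section \ref{sec:ltqo}] We extend LTQO from balls to arbitrary sets, and use it to split off relatively bounded terms.
\item[Section \ref{sec:conj}] We estimate unitary transformations of interactions without spatial decay.
\item[Section \ref{sec:lin}] We solve the linearized problem by random products.
\item[Section \ref{sec:iter}] We carry out the iteration and prove (A).
\item[Section \ref{sec:balls}] We prove (B). From Sections \ref{sec:ltqo}--\ref{sec:iter}, only Lemma \ref{lem:boost} is needed.
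\item[Section \ref{sec:last}] We pass to extensive perturbations of infinite systems and prove (C).
\end{description}

\section{General framework}\label{sec:frame}

\subsection{Quantum spin systems and interactions}

Let $(\Gamma,d)$ be a countable metric space whose closed balls satisfy $|b_x(r)|\le\kappa r^\nu$ for $r\ge1$, where $\nu\ge1$. Write $X(r)=\bigcup_{x\in X}b_x(r)$. Each site carries a Hilbert space of dimension at most $d_0$, and $\cA_X$ is the algebra of observables in $X$.

An \emph{interaction} $\Phi$ is a countable family of terms $\Phi(X)\in\cA_X$, each labeled by a nonempty finite set $X$, its support. Several terms may have the same support. Merging them does not increase any of the norms we use. Terms are self-adjoint unless we call the interaction anti-self-adjoint. If all supports lie in a finite set and $\|\Phi\|_0<\infty$, we also write $\Phi$ for the sum of the terms. Equations between interactions refer to these sums.

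The unperturbed interaction $h$ has $h(Z)\ge0$. By a choice of units, $h(Z)=0$ if $\diam Z>1$, and $\|h\|_0\le1$. Let $H_X=\sum_{Z\subset X}h(Z)$, so that $\|H_X\|\le|X|$, and let $P_X\in\cA_X$ project onto $\ker H_X$. We treat two situations together.
\begin{itemize}
\item $\Gamma$ is finite, $H=H_\Gamma$, $\Omega$ is a unit vector in $\ker H$, and $\omega=\langle\Omega,\cdot\,\Omega\rangle$.
\item $\Gamma$ is infinite, $\omega$ is a state with $\omega(h(Z))=0$ for all $Z$, and $\Omega$ and $H$ are the cyclic vector and the Hamiltonian of its GNS representation.
\end{itemize}
In both cases $H=\sum_Zh(Z)$ on the core formed by the vectors $A\Omega$ with $A$ local. Hence $\sum_Zc_Zh(Z)\le H$ for every finite sum with $c_Z\in[0,1]$. If $P$ projects onto $\ker H$, then $P\le P_Y\le P_X$ for $X\subset Y$.

\subsection{Assumptions on the unperturbed model}

Fix a finite \emph{perturbation region} $\Lambda\subset\Gamma$ and a length $L\in[1,\infty]$. If $\Gamma$ is infinite we require $L=\infty$.

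\begin{assumption}\label{ass}
There are $\gamma_0>0$, $D\ge1$, $q>\nu$ and $a\ge0$ with the following properties.
\begin{enumerate}
\item[(i)] (Gap) $H\ge\gamma_0(1-P)$.
\item[(ii)] (LTQO) For $x\in\Lambda(L)$, integers $k,m\ge1$ with $k+m\le L$, and $A\in\cA_{b_x(k)}$,
\[
\|P_{b_x(k+m)}(A-\omega(A))P_{b_x(k+m)}\|\le Dk^\nu m^{-q}\|A\|.
\]
\item[(iii)] (Local gaps) For $x\in\Lambda(L)$ and integers $1\le n\le L$, we have $1-P_{b_x(n)}\le Dn^aH_{b_x(Dn)}$.
\end{enumerate}
\end{assumption}

\begin{remk}
The length $L$ is a lower bound for the indistinguishability radius of \cite{NSY2} near $\Lambda$. On a torus one typically has $\Lambda=\Gamma$ and $L$ proportional to the diameter. Replacing $\omega$ in (ii) by the normalized trace on $\ker H$, as in \cite{NSY2}, changes $D$ by at most a factor 2. Condition (iii) holds if some set between $b_x(n)$ and $b_x(Dn)$ has a gap of at least $D^{-1}n^{-a}$. The upper inclusion here and the bound $d_0$ are not imposed in \cite{NSY2}. Some local gap condition is necessary \cite[Example 1]{MZ}. If $L=\infty$, then (ii) gives $PA\Omega=\omega(A)\Omega$ for local $A$, so that $\rank P=1$.
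\end{remk}

We call $\kappa,\nu,d_0,\gamma_0,D,q,a$ the \emph{model constants}. The letters $C,c$ denote positive numbers that depend only on these and on exponents fixed along the way. The same convention applies to the threshold in ``$S$ large''. None of them depends on $\Gamma$, $\Lambda$ or $L$. We put
\[
\theta=1-\nu/q,\qquad \mu=\lceil 4+7(a+3\nu)/\theta\rceil .
\]

\subsection{Stability and form bounds}

\begin{defn}
A bounded self-adjoint operator $V$ is \emph{$(\beta,\delta)$-reducible} if there are a real number $E$ and a unitary $U$ preserving the domain of $H$ such that
\[
\pm\big(U(H+V)U^*-H-E\big)\le\beta H+\delta .
\]
\end{defn}

If $\beta<1$ and $2\delta<(1-\beta)\gamma_0$, the min-max principle then gives
\begin{equation}\label{spec}
\spec(H+V-E)\subset[-\delta,\delta]\cup[(1-\beta)\gamma_0-\delta,\infty),
\end{equation}
with exactly $\rank P$ eigenvalues, counted with multiplicity, in the first interval. This is the sense in which we prove stability.

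An interaction has \emph{scale} $S$ if each support has at most $S$ sites and lies in $\Lambda(S)$. We define
\[
|\Phi|_S=\sup_x\sum_{X\ni x}e^{|X|/S}\|\Phi(X)\|
\]
if all supports lie in $\Lambda(S)$, and $|\Phi|_S=\infty$ otherwise. This is nonincreasing in $S$, and $|\Phi|_S\le e\|\Phi\|_0$ if $\Phi$ has scale $S$. The extent to which the terms excite the ground state is measured by
\[
[\Phi]=\sup_x\sum_{X\ni x}\|(1-P)\Phi(X)\Omega\| .
\]
Finally, $W$ is \emph{dominated} if it comes with weights $w(Z)\ge0$ such that $\pm W(Z)\le w(Z)H_Z$. We then set $\|W\|_\dm=\sup_x\sum_{Z\ni x}|Z|^2w(Z)$. Collecting the coefficient of each term of $h$ gives
\begin{equation}\label{dom}
\pm W\le\|W\|_\dm H .
\end{equation}

\section{Local topological quantum order for arbitrary sets}\label{sec:ltqo}

LTQO concerns observables in a single ball, whereas long-range terms live on scattered sets. Passing from one ball to several costs a factor exponential in the number of sites. We can afford this because LTQO improves itself under iteration, much like mixing conditions for classical spin systems.

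\begin{lemma}\label{lem:boost}
For $x,k,m,A$ as in Assumption \ref{ass}(ii),
\[
\|P_{b_x(k+m)}(A-\omega(A))P_{b_x(k+m)}\|\le4\|A\|\exp\big(-cm(k+m)^{\theta-1}\big).
\]
\end{lemma}

\begin{proof}
Let $\ell=\lceil(2D(k+m)^\nu)^{1/q}\rceil\le C(k+m)^{1-\theta}$. Put $A_0=A-\omega(A)$ and $A_i=P_{b_x(k+i\ell)}A_{i-1}P_{b_x(k+i\ell)}$ for $1\le i\le m/\ell$. Then $A_i\in\cA_{b_x(k+i\ell)}$ and $\omega(A_i)=0$, so (ii) gives $\|A_i\|\le\|A_{i-1}\|/2$. The projections decrease with the radius. Hence the norm to be estimated is at most $\|A_{\lfloor m/\ell\rfloor}\|\le4\|A\|2^{-m/\ell}$.
\end{proof}

\begin{lemma}\label{lem:hull}
Let $S$ be large, with $r_S:=S^{7/\theta}\le L$. Let $Y\subset\Lambda(L)$ have at most $S$ sites, and put $Y^+=Y(Dr_S)$. There is a projection $\hat P\in\cA_{Y^+}$ with $\hat P\ge P$ and $1-\hat P\le DSr_S^aH_{Y^+}$ such that
\[
\|\hat P(A-\omega(A))\hat P\|\le e^{-S}\|A\|\qquad\text{for all }A\in\cA_Y .
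\]
\end{lemma}

\begin{proof}
Let $m=\lceil S^{4/\theta}\rceil$. Consider partitions of $Y$ into sets $Y_i$, with points $x_i\in Y_i$, such that $Y_i\subset b_{x_i}(r_i-m)$, where $r_i=2m|Y_i|^2$. The partition into singletons is one of these. Suppose that $b_{x_1}(r_1)$ meets $b_{x_2}(r_2)$ and $|Y_1|\ge|Y_2|$. Then every $y\in Y_2$ satisfies
\[
d(x_1,y)\le r_1+2r_2-m\le2m(|Y_1|+|Y_2|)^2-m,
\]
so we may merge $Y_1$ and $Y_2$ and keep the center $x_1$. After finitely many mergers the balls $B_i=b_{x_i}(r_i)$ are disjoint. Their radii satisfy $r_i\le2mS^2\le r_S$.

Put $\hat P=\prod_iP_{B_i}$. Then $\hat P\ge P$, and the bound on $1-\hat P\le\sum_i(1-P_{B_i})$ follows from (iii). Since $mr_i^{\theta-1}\ge m^\theta/(2S^2)\ge S^2/2$, Lemma \ref{lem:boost} gives $\|P_{B_i}(u_i-\omega(u_i))P_{B_i}\|\le4e^{-cS^2}$ for every unitary $u_i\in\cA_{Y_i}$. For $u=\prod_iu_i$, the operator $\hat Pu\hat P=\prod_iP_{B_i}u_iP_{B_i}$ is therefore within $4Se^{-cS^2}$ of a multiple of $\hat P$.

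Expand $A$ in the orthogonal basis of products of single-site clock and shift matrices. There are at most $d_0^{2S}$ coefficients, each of modulus at most $\|A\|$. Thus $\hat PA\hat P$ is within $4Sd_0^{2S}e^{-cS^2}\|A\|$ of a multiple of $\hat P$. Evaluating in $\Omega$ shows that the multiple can be taken to be $\omega(A)$ at the cost of a factor 2. For large $S$ the claim follows.
\end{proof}

We conclude that terms which barely excite the ground state are dominated, up to a constant and a small error.

\begin{prop}\label{prop:split}
Let $S$ be large, with $S^\mu\le L$, and let $B$ have scale $S$. Then $B=W+V+\mathrm{const}$, where $W$ and $V$ have scale $S^\mu$, $W$ is dominated, and
\[
\|W\|_\dm\le S^\mu\|B\|_0,\qquad\|V\|_0\le S^\mu\big([B]+e^{-S/2}\|B\|_0\big).
\]
\end{prop}

\begin{proof}
Let $A=B(Y)$ be a term, $A_0=A-\omega(A)$, and $\hat Q=1-\hat P$ with $\hat P$ from Lemma \ref{lem:hull}. Applying that lemma to $A_0^2$ and then to $A$ gives
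\[
\|A_0\hat P\|^2\le\|A_0\Omega\|^2+4e^{-S}\|A\|^2\le\|(1-P)A\Omega\|^2+5e^{-S}\|A\|^2 .
\]
Write $A=\omega(A)+\hat QA_0\hat Q+(A_0\hat P+\hat PA_0\hat Q)$. We put the second summand in $W$ and the third in $V$, both with support $Y^+$. The second is dominated with weight $2DSr_S^a\|A\|$, and the third has norm at most $2\|A_0\hat P\|$.

We have $|Y^+|\le CSr_S^\nu$ and $Y^+\subset\Lambda(S+Dr_S)$. A site $x$ belongs to $Y^+$ only if $Y$ meets $b_x(Dr_S)$, so the sums over supports containing $x$ acquire a factor $Cr_S^\nu$. All the resulting factors are at most $CS^3r_S^{a+3\nu}\le S^\mu$.
\end{proof}

\section{Unitary transformations of interactions without spatial decay}\label{sec:conj}

\subsection{The commutator expansion}

The first estimate is standard; compare \cite{ADHH}.

\begin{lemma}\label{lem:comm}
Let $K$ be an anti-self-adjoint interaction of scale $S$ with $100S\|K\|_0\le1$. For $|s|\le1$, expanding each term of $\Phi$ in commutators gives $e^{sK}\Phi e^{-sK}=\Phi+\Phi'$ with
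\[
|\Phi'|_{2S}\le100S\|K\|_0\,|\Phi|_S .
\]
The support of each new term contains that of the term from which it arose.
\end{lemma}

\begin{proof}
Assign $[K(Z),\Phi(X)]$ to $X\cup Z$ when $X\cap Z\ne\emptyset$. Let $0<\lambda'<\lambda\le1/S$, so that $e^{\lambda'|Z|}\le e$. In the sum defining $|[K,\Phi]|_{1/\lambda'}$ at a site $x$, the terms with $x\in X$ contribute at most
\[
2e\|K\|_0\sum_{X\ni x}|X|e^{\lambda'|X|}\|\Phi(X)\|\le\frac{2\|K\|_0}{\lambda-\lambda'}|\Phi|_{1/\lambda}.
\]
Those with $x\in Z$ contribute at most $2eS\|K\|_0|\Phi|_{1/\lambda}$. As $S\le1/(\lambda-\lambda')$, the total is at most $8\|K\|_0|\Phi|_{1/\lambda}/(\lambda-\lambda')$. Using this $n$ times with steps $1/(2nS)$, we find $|\ad_K^n\Phi|_{2S}/n!\le(16eS\|K\|_0)^n|\Phi|_S$. Now sum over $n\ge1$.
\end{proof}

\subsection{Terms with large support}

Applied to an $n$-body term with $n\gg S$, Lemma \ref{lem:comm} loses a factor $e^{n/S}$. To avoid this we express the term through single-site swaps, as is done for cellular automata in \cite{ANW}, and sample the transformed swaps. The sampling is related to randomized Hamiltonian simulation \cite{Ca,WBC}.

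Attach to each $x\in\Lambda$ an auxiliary copy of its spin, regarded as part of the site $x$. Let $F_x$ be the unitary that exchanges the two. A unitary $U$ of the original system has \emph{spread} $S$ if $UF_xU^*=\sum_iF_{x,i}$, where $F_{x,i}$ is self-adjoint with support $Y_{x,i}\ni x$, and the whole family $(F_{x,i})_{x,i}$ has $|\cdot|_S\le4$.

\begin{prop}\label{prop:large}
Let $U$ have spread $S$. Let the supports of $\Phi$ lie in $\Lambda$ and have at most $n$ sites, where $n\ge2$ is an integer. Then $U\Phi U^*=\Psi$ for an interaction $\Psi$ of the original system with $|\Psi|_{2n^2S}\le Cn\|\Phi\|_0$.
\end{prop}

\begin{proof}
Let $A=\Phi(X)$, let $A'$ be its copy on the auxiliary spins, and put $\tilde F_x=UF_xU^*$. Since $U$ commutes with $A'$,
\begin{equation}\label{swap}
UAU^*=\Big(\prod_{x\in X}\tilde F_x\Big)A'\Big(\prod_{x\in X}\tilde F_x\Big).
\end{equation}
Let $\vartheta=\tan(\pi/2n)\le2/n$. Because $\tilde F_x^2=1$, we have the exact identity
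\begin{equation}\label{root}
\tilde F_x=-\mathrm i(1+\vartheta^2)^{-n/2}(1+\mathrm i\vartheta\tilde F_x)^n .
\end{equation}
The number $z_x=\sum_i\|F_{x,i}\|$ lies in $[1,4]$. Choose $i$ with probability $\|F_{x,i}\|/z_x$ and set $\hat F_x=z_xF_{x,i}/\|F_{x,i}\|$. Then $\bE\hat F_x=\tilde F_x$, and the random support $Y$ of $\hat F_x$ satisfies $\bE e^{|Y|/S}\le4$. As $\hat F_x$ is self-adjoint,
\[
\|1+\mathrm i\vartheta\hat F_x\|\le(1+16\vartheta^2)^{1/2}\le e^{32/n^2}.
\]

Insert \eqref{root} in \eqref{swap}, and replace $\tilde F_x$ by an independent sample in each of the $2n|X|\le2n^2$ factors. Then take the normalized trace over the auxiliary spins, and the self-adjoint part. The result is a random observable with mean $UAU^*$ and norm at most $e^{64}\|A\|$. It is supported on the union $\hat Y$ of the sampled sets $Y_j$.

By Jensen's inequality, $\bE e^{|Y_j|/(2n^2S)}\le4^{1/(2n^2)}$. Independence then gives, for every site $y$,
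\[
\bE\big[\ind(y\in\hat Y)e^{|\hat Y|/(2n^2S)}\big]\le4\sum_j\bE\big[\ind(y\in Y_j)e^{|Y_j|/S}\big]\le8n\sum_{x\in X}\ \sum_{i:\,Y_{x,i}\ni y}e^{|Y_{x,i}|/S}\|F_{x,i}\| .
\]
Define $\Psi$ by splitting the expectation according to the value of $\hat Y$. Multiplying the last bound by $e^{64}\|\Phi(X)\|$ and summing over $X$ yields $|\Psi|_{2n^2S}\le32e^{64}n\|\Phi\|_0$.
\end{proof}

\section{Random products and the linearized problem}\label{sec:lin}

\subsection{Introduction}

To first order, conjugation by $e^K$ turns $G+V$ into $G+V+[K,G]$. In this section we choose $K$ so that $V+[K,G]$ consists of terms that barely excite $\Omega$. The reference Hamiltonian $G$ includes the long-range dominated terms produced at earlier steps.

\begin{thm}\label{thm:lin}
For every $R\ge1$ there are $\epsilon_R\in(0,\frac12]$ and $\sigma_R$, depending only on $R$ and the model constants, with the following property. Let $\sigma\ge\sigma_R$ and $S\ge\kappa$. Let $V$ and $W$ have scale $S$, with $W$ dominated and $\|W\|_\dm\le\epsilon_R$, and put $G=H+W$. Then there are an anti-self-adjoint interaction $K$ and an interaction $B$, both of scale $\sigma S$, such that $V+[K,G]=B$ and
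\[
\|K\|_0\le\sigma\|V\|_0,\qquad\|B\|_0\le\sigma^2S\|V\|_0,\qquad[B]\le\sigma^{-R}S\|V\|_0 .
\]
\end{thm}

\subsection{The random product}

We write $G=\sum_ig_i$ with nonzero terms $g_i\ge0$, supported on sets $Z_i$ and of two kinds. The \emph{long} terms are the operators $W(Z)+w(Z)H_Z$. After merging equal supports there are finitely many of them. The \emph{short} terms are the operators $(1-\sum_{Z\supset X}w(Z))h(X)$. All terms satisfy $g_iP=0$ and $|Z_i|\le S$, and for every $x$,
\begin{equation}\label{rates}
\sum_{i\text{ short}:\,Z_i\ni x}|Z_i|\|g_i\|\le\kappa,\qquad\sum_{i\text{ long}:\,Z_i\ni x}|Z_i|\|g_i\|\le2\|W\|_\dm .
\end{equation}
By \eqref{dom}, $G\ge H/2$.

For each $i$, place \emph{marks} $(t,i)$ in a time interval $[0,T]$ according to an independent Poisson process of rate $\|g_i\|$. Given a finite set $X$, start from $Y_0=X$ and $\Pi_0=1$. At a mark $(t,i)$ with $Z_i\cap Y_{t-}\ne\emptyset$, set
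\[
Y_t=Y_{t-}\cup Z_i,\qquad\Pi_t=(1-g_i/\|g_i\|)\Pi_{t-}.
\]
Other marks are ignored. The jump rate is at most $(\kappa+1)|Y_t|$ and a jump adds at most $S$ sites, so there are almost surely finitely many jumps. The operator $\Pi_t\in\cA_{Y_t}$ is a contraction, and $\Pi_t^*\Omega=\Omega$. For a finite set $\zeta$ of deterministic long marks, $\bE^\zeta$ denotes the expectation when these are added to the random ones.

\begin{lemma}\label{lem:decay}
Let $A\in\cA_X$ and $v_t=(1-P)\Pi_tA\Omega$. Then $\bE^\zeta\|v_T\|^2\le e^{-\gamma_0T/2}\|A\|^2$ for every $\zeta$.
\end{lemma}

\begin{proof}
A jump of type $i$ replaces $v$ by $(1-g_i/\|g_i\|)v$. This lowers $\|v\|^2$ by at least $\langle v,g_iv\rangle/\|g_i\|$. In particular the marks in $\zeta$ do not increase the norm. Moreover, $g_iv_t=0$ if $Z_i\cap Y_t=\emptyset$. Between the times in $\zeta$ we therefore have
\[
\frac d{dt}\bE^\zeta\|v_t\|^2\le-\bE^\zeta\langle v_t,Gv_t\rangle\le-\frac{\gamma_0}2\bE^\zeta\|v_t\|^2 .\qedhere
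\]
\end{proof}

Our norms involve sums over all supports that contain a given site $y$. We thus need estimates that remain useful on the event $y\in Y_T$, however unlikely it is.

\begin{lemma}\label{lem:chain}
Let $r\ge2$, $r'=r/(r-1)$ and $\lambda>0$. Suppose that $\|W\|_\dm$ is sufficiently small, depending only on $r,\lambda,\kappa,\nu$. Then there are kernels $\cN_k(x,y)\ge0$, $k\ge0$, with row and column sums at most $C2^{-k}e^{\lambda T}$, such that every function $\Xi\ge0$ of the marks satisfies
\begin{equation}\label{chain}
\bE\big[\ind(y\in Y_T)\,\Xi\big]\le\sum_{k\ge0}\sum_{x\in X}\cN_k(x,y)\sup_{|\zeta|=k}\big(\bE^\zeta\Xi^{r'}\big)^{1/r'} .
\end{equation}
Moreover, if $|X|\le S$, then
\begin{equation}\label{moment}
\big(\bE^\zeta|Y_T|^r\big)^{1/r}\le C(|\zeta|+1)Se^{\lambda T}.
\end{equation}
The constants do not depend on $S$ or $T$.
\end{lemma}

\begin{proof}
A \emph{chain} from $x$ to $y$ is a time-ordered sequence of marks in which consecutive supports intersect, the first contains $x$ and the last contains $y$. The empty chain joins $x$ to itself. Then $y\in Y_T$ if and only if there is a chain from some $x\in X$ to $y$.

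A chain of short marks from $x$ to $y$ has at least $d(x,y)$ marks. By \eqref{rates}, the expected number of chains of $n$ short marks that start at $x$ and lie in a given time interval of length $s$ is at most $(\kappa s)^n/n!$. The probability of a short chain from $x$ to $y$ in that interval is therefore at most $\pi_s(x,y)^r$, where
\[
\pi_s(x,y)=\min\big(1,e^{(3\kappa s-d(x,y))/r}\big).
\]
This kernel is symmetric, with row sums at most $C(1+s)^\nu$. The kernel $J(x,y)=\sum_{i\text{ long}:\,Z_i\ni x,y}\|g_i\|$ is symmetric, with row sums at most $2\|W\|_\dm$.

Consider a chain from $x$ to $y$ whose long marks are $(t_1,i_1),\dots,(t_k,i_k)$. Put $t_0=0$, $t_{k+1}=T$, $x_0=x$ and $y_{k+1}=y$. There are sites $y_j,x_j\in Z_{i_j}$ such that a short chain joins $x_j$ to $y_{j+1}$ during $(t_j,t_{j+1})$, for $0\le j\le k$. For fixed times and sites, these $k+1$ events are independent and do not involve long marks. Bound $\ind(y\in Y_T)$ by the sum of the indicators of their intersection over $x$, $k$, the long marks and the sites. By the multivariate Mecke formula \cite[Theorem 4.4]{LP}, the expectation of a sum over time-ordered $k$-tuples $\zeta$ of long marks equals the integral of $\bE^\zeta$ of the summand against $\sum_{i_1,\dots,i_k}\prod_j\|g_{i_j}\|\,dt_j$. H\"older's inequality under $\bE^\zeta$ now gives \eqref{chain} with
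\[
\cN_k=\int_{0<t_1<\dots<t_k<T}\pi_{t_1}J\pi_{t_2-t_1}J\cdots J\pi_{T-t_k}\,dt_1\cdots dt_k .
\]
Since $(1+s)^\nu e^{-\lambda s}$ is bounded and integrable, the row and column sums of $\cN_k$ are at most $Ce^{\lambda T}(C\|W\|_\dm)^k$. This proves the first claim.

Let $u=\sup_{|X|\le S}(\bE|Y_T|^r)^{1/r}$. Every site of $Y_T$ is reached from $X\cup\Lambda(S)$ by a short chain. Minkowski's inequality thus gives $u\le C(S+|\Lambda(S)|)(1+T)^\nu<\infty$. When $k$ marks $\zeta$ are added, $Y_T$ is contained in the union of the sets grown, without $\zeta$, from $X$ and from the $k$ supports of these marks. Hence $(\bE^\zeta|Y_T|^r)^{1/r}\le(k+1)u$. Apply \eqref{chain} with $\Xi=|Y_T|^{r-1}$ and sum over $y$ to get
\[
u^r\le CSe^{\lambda T}\sum_{k\ge0}2^{-k}\big((k+1)u\big)^{r-1}.
\]
So $u\le CSe^{\lambda T}$, and \eqref{moment} follows.
\end{proof}

\subsection{Construction of the generator}

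\begin{proof}[Proof of Theorem \ref{thm:lin}]
Take $r=4(R+2)$, $\lambda=\gamma_0/(2r)$ and $T=r\gamma_0^{-1}\log\sigma$, so that $e^{\lambda T}=\sigma^{1/2}$. Let $\epsilon_R$ be small enough for Lemma \ref{lem:chain}. For each nonzero term $A=V(X)$, run the process from $X$. Let $\tau$ be the minimum of $T$ and the first time at which $|Y_t|>\sigma S/2$.

If $Z_i$ meets $Y_\tau$, then $|Y_\tau\cup Z_i|\le\sigma S/2+2S$. The set $X$ and the long supports lie in $\Lambda(S)$. A short support increases the largest distance to $\Lambda$ by at most 1, and only if it adds a site. Hence, for $\sigma\ge6$, the sets $Y_\tau$ and $Y_\tau\cup Z_i$ have at most $\sigma S$ sites and lie in $\Lambda(\sigma S)$.

We have $\|v_\tau\|\le\|A\|\,\Xi$ with $\Xi=\|v_T\|/\|A\|+\ind(|Y_T|>\sigma S/2)$. By Lemma \ref{lem:decay}, \eqref{moment} and Markov's inequality,
\[
(\bE^\zeta\Xi^2)^{1/2}\le e^{-\gamma_0T/4}+\big(C(|\zeta|+1)\sigma^{-1/2}\big)^{r/2}\le C(|\zeta|+1)^r\sigma^{-R-2}.
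\]
Use \eqref{chain} with the constant function 1 and with $\Xi$, noting that $r'\le2$. For every $y$ we obtain
\begin{equation}\label{anch}
\begin{aligned}
\sum_X\|V(X)\|\,\bE\big[\ind(y\in Y_\tau)\big]&\le C\sigma^{1/2}\|V\|_0,\\
\sum_X\bE\big[\ind(y\in Y_\tau)\|v_\tau\|\big]&\le C\sigma^{-R-3/2}\|V\|_0 .
\end{aligned}
\end{equation}

The contribution of $A$ to $K$ is $K_A-K_A^*$, where
\[
K_A=\bE\int_0^\tau(\Pi_t-\Pi_\tau)A\,dt .
\]
Here and below, an expectation becomes an interaction by splitting it according to the random support, which in this case is $Y_\tau$. By \eqref{anch}, $\|K\|_0\le CT\sigma^{1/2}\|V\|_0$.

Let $G_t$ be the sum of the $g_i$ with $Z_i\cap Y_t\ne\emptyset$. Then $[G,\Pi_tA]=[G_t,\Pi_tA]$. The jump rates are bounded up to time $\tau$, and Dynkin's formula gives $\bE\int_0^\tau G_t\Pi_tA\,dt=A-\bE\,\Pi_\tau A$. Therefore
\[
[G,K_A]=A-\bE\Big[\Pi_\tau A+\sum_iC_i\Big],\qquad C_i=\int_0^\tau\ind(Z_i\cap Y_t\ne\emptyset)\,\Pi_tAg_i\,dt+\tau[g_i,\Pi_\tau A],
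\]
where the sum is over those $i$ with $Z_i\cap Y_\tau\ne\emptyset$. Since $[G,K_A]^*=-[G,K_A^*]$,
\[
A+[K_A-K_A^*,G]=\bE\Big[B_\circ+\sum_iB_i\Big],\qquad B_\circ=\Pi_\tau A+A\Pi_\tau^*-A,\quad B_i=C_i+C_i^* .
\]
This defines $B$, with supports $Y_\tau$ for $B_\circ$ and $Y_\tau\cup Z_i$ for $B_i$.

We have $\|B_\circ\|\le3\|A\|$ and $\|B_i\|\le6T\|g_i\|\|A\|$. From $\Pi_t^*\Omega=\Omega$ and $g_i\Omega=0$ we get
\[
(1-P)B_\circ\Omega=v_\tau,\qquad C_i\Omega=\tau g_iv_\tau,\qquad C_i^*\Omega=\Big(\int_0^\tau\ind(Z_i\cap Y_t\ne\emptyset)\,dt-\tau\Big)g_iA\Omega .
\]
The last vector is zero: the bracket vanishes if $Z_i$ meets $X$, and $g_iA\Omega=0$ otherwise. So $\|B_i\Omega\|\le T\|g_i\|\|v_\tau\|$. Finally,
\[
\sum_{i:\,Z_i\cap Y_\tau\ne\emptyset}\|g_i\|\ind(y\in Y_\tau\cup Z_i)\le(\kappa+1)\sigma S\,\ind(y\in Y_\tau)+\sum_{i:\,Z_i\ni y}\|g_i\|\sum_{z\in Z_i}\ind(z\in Y_\tau).
\]
By \eqref{rates}, the coefficients on the right add up to at most $C\sigma S$. Together with \eqref{anch}, this gives
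\[
\|B\|_0\le C(1+T)\sigma^{3/2}S\|V\|_0,\qquad[B]\le C(1+T)\sigma^{-R-1/2}S\|V\|_0 .
\]
As $T$ is a multiple of $\log\sigma$, the three estimates hold for large $\sigma$.
\end{proof}

\section{Stability under perturbations without spatial decay}\label{sec:iter}

We can now state the first main result. Fix $\xi>0$, which will be the exponent of the ground state splitting, and put
\[
N=2\mu(\xi+1)+\nu+4,\qquad p=8\mu N+2\mu+4 .
\]

\begin{thm}\label{thm:main}
For every $\beta\in(0,1)$ there is $\epsilon>0$, depending only on $\beta$, $\xi$ and the model constants, with the following property. Suppose that Assumption \ref{ass} holds, that the supports of $\Phi$ lie in $\Lambda$, and that $\|\Phi\|_p\le\epsilon$. If $L<\infty$, then $\Phi$ is $(\beta,|\Lambda|L^{-\xi})$-reducible. If $L=\infty$, then $\Phi$ is $(\beta,\delta)$-reducible for every $\delta>0$.
\end{thm}

Consider a sequence of finite systems with common model constants, $L\to\infty$, and $|\Lambda|$ bounded by a power of $L$. Choose $\xi$ larger than this power. By \eqref{spec}, the splitting of the lowest $\rank P$ eigenvalues tends to zero, and the gap above them is at least $(1-\beta)\gamma_0-o(1)$.

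Proposition \ref{prop:split} raises the scale to the power $\mu$, and the quadratic gain of one rotation does not pay for this. We therefore perform $M=4\mu+1$ rotations before each use of it. Let $R=3M(2\mu N+2\mu+1)$.

\begin{lemma}\label{lem:step}
Let $S$ be large, with $S^{2\mu}\le L$. Let $W$ be dominated, of scale $S$, with $\|W\|_\dm\le\epsilon_R$, and let $|V|_S\le S^{-N}$. There is a local unitary $U$ such that
\[
U(H+W+V)U^*=H+W+W'+V'+\mathrm{const},
\]
where $W'$ is dominated of scale $S^{2\mu}$, $\|W'\|_\dm\le1/S$, and $|V'|_{S^{2\mu}}\le\frac12S^{-2\mu N}$. Moreover, for every interaction $\Psi$, expanding as in Lemma \ref{lem:comm} gives $|U\Psi U^*|_{S^2}\le(1+1/S)|\Psi|_S$.
\end{lemma}

\begin{proof}
Put $G=H+W$, $\sigma=S^{1/(3M)}$, $S_j=\sigma^{3j}S$ and $\eta_j=S^{-N-j(N-5)}$. Thus $S_M=S^2$. We show by induction that $j\le M$ rotations bring the Hamiltonian to the form $G+\bar B_j+V_j$, where $\bar B_j=B_0+\dots+B_{j-1}$ has scale $S_j$ and
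\[
|V_j|_{S_j}\le\eta_j,\qquad\|B_i\|_0\le S^{2-N},\qquad[B_i]\le\sigma^{-R}\qquad(i<j).
\]
For $j=0$ take $V_0=V$.

Given this form with $j<M$, write $V_j=V_j^-+V_j^+$, where $V_j^-$ consists of the terms on at most $\sigma S_j$ sites. Then $|V_j^+|_{2S_j}\le e^{-\sigma/2}\eta_j$. Theorem \ref{thm:lin}, applied to $V_j^-$ at scale $\sigma S_j$, provides $K_j$ and $B_j$ of scale $\sigma^2S_j$. They satisfy $[K_j,G]=B_j-V_j^-$ and $\|K_j\|_0\le\sigma\eta_j$, and $B_j$ obeys the required bounds. Conjugation by $e^{K_j}$ gives $G+\bar B_{j+1}+V_{j+1}$ with
\[
V_{j+1}=V_j^++(e^{\ad K_j}-1)(\bar B_j+V_j)+\int_0^1(e^{s\ad K_j}-1)(B_j-V_j^-)\,ds .
\]
Each of $\bar B_j$, $V_j$, $B_j$ and $V_j^-$ has $|\cdot|_{\sigma^2S_j}\le eMS^{2-N}$. Also $100\sigma^2S_j\|K_j\|_0\le100S^2\eta_j\le1$. Lemma \ref{lem:comm} at scale $\sigma^2S_j$ therefore yields
\[
|V_{j+1}|_{S_{j+1}}\le\big(e^{-\sigma/2}+CS^{4-N}\big)\eta_j\le\eta_{j+1},
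\]
which completes the induction.

Let $U=e^{K_{M-1}}\cdots e^{K_0}$. The last claim of the lemma follows from Lemma \ref{lem:comm}, since $\prod_j(1+100S^2\eta_j)\le1+1/S$. Proposition \ref{prop:split} at scale $S^2$ gives $\bar B_M=W'+V''+\mathrm{const}$, with
\[
\|W'\|_\dm\le MS^{2\mu+2-N}\le1/S,\qquad|V''|_{S^{2\mu}}\le eMS^{2\mu}\big(\sigma^{-R}+e^{-S^2/2}\big)\le CS^{-2\mu N-1}.
\]
Since $N\ge10$, we have $\eta_M\le S^{-MN/2}\le S^{-2\mu N-1}$. So $V'=V_M+V''$ satisfies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho_{n+1}=\rho_n^{2\mu}$, where $\rho_1$ is large and $\sum_n1/\rho_n\le\min(\beta,\epsilon_R,1/3)$. Set $\epsilon=\rho_1^{-N}/e$. If $L<\rho_1$, then $\|\Phi\|\le|\Lambda|\epsilon\le|\Lambda|L^{-\xi}$ and there is nothing to prove.

Let $\Phi_n$ consist of the terms of $\Phi$ on at most $\rho_n^{1/4}$ sites. For each $n$ with $\rho_n\le L$ we construct a local unitary $U_n$ such that
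\[
U_n(H+\Phi_n)U_n^*=H+W_n+V_n+E_n,
\]
where $E_n$ is real and
\begin{enumerate}
\item[(a)] $W_n$ is dominated of scale $\rho_n$, and $\|W_n\|_\dm\le\sum_{k<n}1/\rho_k$;
\item[(b)] $|V_n|_{\rho_n}\le\rho_n^{-N}$;
\item[(c)] the expansion of the family $(U_nF_xU_n^*)_{x\in\Lambda}$ has $|\cdot|_{\rho_n}\le e\prod_{k<n}(1+1/\rho_k)$.
\end{enumerate}
For $n=1$ take $U_1=1$, $W_1=0$ and $V_1=\Phi_1$.

Suppose that $\rho_{n+1}\le L$. Apply Lemma \ref{lem:step} with $S=\rho_n$, and put $U_{n+1}=UU_n$ and $W_{n+1}=W_n+W'$. Then (a) holds for $n+1$, and so does (c), even in the norm $|\cdot|_{\rho_n^2}$. Since $e^{4/3}\le4$, the unitary $U_{n+1}$ has spread $\rho_n^2$. The terms of $\Phi_{n+1}-\Phi_n$ have at most $\rho_n^{\mu/2}$ sites, and $\|\Phi_{n+1}-\Phi_n\|_0\le\rho_n^{-p/4}$. As $2\rho_n^{\mu+2}\le\rho_{n+1}$, Proposition \ref{prop:large} gives $U_{n+1}(\Phi_{n+1}-\Phi_n)U_{n+1}^*=\Psi$ with
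\[
|\Psi|_{\rho_{n+1}}\le C\rho_n^{\mu/2-p/4}=C\rho_n^{-2\mu N-1}\le\tfrac12\rho_{n+1}^{-N}.
\]
Hence $V_{n+1}=V'+\Psi$ satisfies (b).

By (a) and \eqref{dom}, $\pm W_n\le\beta H$. The remaining part of $U_n(H+\Phi)U_n^*-H-E_n$ has operator norm at most
\[
\|V_n\|+\|\Phi-\Phi_n\|\le\kappa|\Lambda|\rho_n^{\nu-N}+|\Lambda|\rho_n^{-p/4}\le|\Lambda|\rho_n^{-2\mu\xi}=|\Lambda|\rho_{n+1}^{-\xi}.
\]
If $L<\infty$, take the last $n$ with $\rho_n\le L$. If $L=\infty$, take $n$ as large as needed.
\end{proof}

\section{The optimal decay for anchored interactions}\label{sec:balls}

\subsection{Introduction}

We turn to perturbations in the anchored form used in \cite{MZ,NSY2}:
\begin{equation}\label{anchored}
V=\sum_{x\in\Lambda}\sum_{n\ge1}\Phi(x,n),\qquad\Phi(x,n)=\Phi(x,n)^*\in\cA_{b_x(n)},\qquad\|\Phi(x,n)\|\le f(n),
\end{equation}
where finitely many terms are nonzero. Theorem \ref{thm:main} handles high powers $f(n)=n^{-\alpha}$. Our second main result reaches the endpoint.

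\begin{thm}\label{thm:balls}
There are $C_0,c_0>0$, depending only on the model constants, with the following property. Suppose that Assumption \ref{ass} holds, that $V$ is as in \eqref{anchored}, and that
\[
\beta:=C_0\sum_nn^{\nu+a}f(n)\le\frac14,\qquad\delta:=C_0|\Lambda|\sum_nf(n)e^{-(L/n)^{c_0}}\le\frac{\gamma_0}8 .
\]
Then $V$ is $(\beta,\delta)$-reducible.
\end{thm}

\begin{remk}
If $L=\infty$, then $\delta=0$. If $|\Lambda|=O(L^\nu)$, then $\delta=O(\beta)$, because $u^\nu e^{-u^{c_0}}$ is bounded. In that case $\delta\to0$ as $L\to\infty$ for fixed $f$, by dominated convergence. If $f$ is a stretched exponential, then $\delta/|\Lambda|$ decays like a stretched exponential in $L$.
\end{remk}

Throughout this section $\ell_j=32^j$. For $j\ge1$, let $v_{j,x}$ and $f_j$ be the sums of $\Phi(x,n)$ and of $f(n)$ over $\ell_{j-1}\le n<\ell_j$, and let $V_j=\sum_{x\in\Lambda}v_{j,x}$. By taking $C_0$ large we can make
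\[
\epsilon:=\sum_j\ell_j^{\nu+a}f_j\le32^{\nu+a}\beta/C_0
\]
as small as we wish. The constants $C$ below do not depend on $C_0$. We use the path
\[
H(u)=H+V_1+\dots+V_{j-1}+(u-j+1)V_j,\qquad j-1\le u\le j,
\]
and write $\tau^u_t(A)=e^{\mathrm itH(u)}Ae^{-\mathrm itH(u)}$.

\subsection{Quasi-locality on many scales}

Let $\cE_X$ be the conditional expectation onto $\cA_X$ given by the normalized partial trace. It is an average over unitaries supported outside $X$. Hence $\|A-\cE_XA\|$ is bounded by the supremum of $\|[A,B]\|$ over such local unitaries $B$. It is also at most twice the distance from $A$ to $\cA_X$. For $0<\alpha\le1$ put
\[
\|A\|_{x,\ell,\alpha}=\|A\|+\sup_{m\in\mathbb N}e^{m^\alpha}\|A-\cE_{b_x(m\ell)}A\| .
\]
An \emph{$(\ell,\alpha)$-flow} is a Heisenberg evolution, over a time at most 1, with a continuous self-adjoint generator $\sum_xK_x(t)$ such that $\|K_x(t)\|_{x,\ell,\alpha}\le\ell^{-\nu}$. An infinite sum occurs only for the dynamics of $H$, which is the limit of its finite-volume versions.

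\begin{lemma}\label{lem:LR}
Let $\phi$ be a composition, in any order, of at most one $(\ell_j,\alpha)$-flow for each $0\le j\le J$. For $r\ge\ell_J$, $\rho\ge0$ and $A\in\cA_{b_x(r)}$,
\[
\|\phi(A)-\cE_{b_x(r+\rho)}\phi(A)\|\le C\|A\|\Big(\frac{r+\rho}{\ell_J}\Big)^\nu e^{-(\rho/\ell_J)^\alpha/16},
\]
where $C$ depends only on $\alpha,\kappa,\nu$.
\end{lemma}

\begin{proof}
First consider a single $(\ell,\alpha)$-flow $\phi_t$. Telescoping the conditional expectations gives $K_z=\sum_{m\ge1}K_{z,m}$, with $K_{z,m}\in\cA_{b_z(m\ell)}$ self-adjoint and $\|K_{z,m}\|\le C\ell^{-\nu}e^{-m^\alpha}$. Fix a unitary $B\in\cA_Y$. For a ball $Z$, let $c_t(Z)$ be the supremum of $\|[\phi_t(A),B]\|$ over the unit ball of $\cA_Z$. The usual Lieb--Robinson argument \cite[Section III]{NSY1} gives
\[
c_t(Z)\le c_0(Z)+\int_0^t(\mathcal Tc_s)(Z)\,ds,\qquad(\mathcal Tc)(Z)=C\ell^{-\nu}\sum_{z,m:\ b_z(m\ell)\cap Z\ne\emptyset}e^{-m^\alpha}c\big(b_z(m\ell)\big).
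\]
For a ball $Z$ of radius $r\ge\ell$, put
\[
\bar c(Z)=2(r/\ell)^\nu e^{-(d(Z,Y)/\ell)^\alpha/4}.
\]
At time zero, $c_t\le\bar c$. For each $m$, at most $\kappa(2mr)^\nu$ of the balls $Z'=b_z(m\ell)$ meet $Z$. Each has $d(Z,Y)\le d(Z',Y)+2m\ell$, and hence $\bar c(Z')\le(m\ell/r)^\nu e^{m^\alpha/2}\bar c(Z)$. So $\mathcal T\bar c\le C\bar c$. The same holds for the function $2(r/\ell)^\nu$, which bounds $c_t$ and controls the remainder when the integral inequality is iterated. We conclude that $c_t\le C\bar c$ for $t\le1$. For a single flow, the quantity in the lemma is thus at most $C\|A\|(r/\ell)^\nu e^{-(\rho/\ell)^\alpha/4}$.

For the composition we may assume that $s=\rho/\ell_J\ge1$, since otherwise the bound is trivial. After the flow of scale $\ell_{J-i}$, enlarge the current ball by $2^{-i-1}\rho$ and apply the conditional expectation onto it. The enlargements add up to at most $\rho$. The errors add up to at most
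\[
C\|A\|\Big(\frac{r+\rho}{\ell_J}\Big)^\nu\sum_{i\ge0}32^{\nu i}e^{-(16^is)^\alpha/8}.
\]
The claim follows from $(16^is)^\alpha\ge\frac12(16^{i\alpha}+s^\alpha)$.
\end{proof}

Separating ranges by means of the interaction picture is a familiar device for long-range Lieb--Robinson bounds \cite{FGCG,EMNY}. The point here is that the constants do not grow with the number of scales.

\begin{lemma}\label{lem:dyn}
If $\epsilon$ is small, then for $u\le j$ and $|t|\le1$ the automorphism $\tau^u_t$ is a composition of at most one $(\ell_i,1)$-flow for each $0\le i\le j$.
\end{lemma}

\begin{proof}
For $j=0$, write $H=\sum_xh_x$ with $h_x=\sum_{Z\ni x}h(Z)/|Z|$, and note that $\|h_x\|_{x,1,1}\le1$. For $j-1\le u\le j$ we have $\tau^u_t=\phi_t\circ\tau^{j-1}_t$, where $\phi_t$ is generated by $(u-j+1)\sum_x\tau^{j-1}_t(v_{j,x})$. By induction, Lemma \ref{lem:LR} applies to $\tau^{j-1}_t$ with $J=j-1$, $r=\ell_j$ and $\rho=(m-1)\ell_j$. It bounds the error by $Cf_jm^\nu e^{-2m}$. Hence $\|\tau^{j-1}_t(v_{j,x})\|_{x,\ell_j,1}\le Cf_j\le C\epsilon\ell_j^{-\nu}$, with $C$ independent of $j$. So $\phi_t$ is an $(\ell_j,1)$-flow if $C\epsilon\le1$.
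\end{proof}

\subsection{A form bound}

The next lemma is a version, with explicit dependence on the scale, of the telescoping argument of \cite{BH,MZ}. Let $c_0=\min(\theta,1/4)/3$.

\begin{lemma}\label{lem:form}
Let $\ell\in\mathbb N$. For $x\in\Lambda$, let $A_x$ be self-adjoint, with $[A_x,P]=0$ and $\|A_x\|_{x,\ell,1/4}\le1$. Then
\[
\pm\sum_{x\in\Lambda}\big(A_x-\omega(A_x)\big)\le C\ell^{\nu+a}H+C|\Lambda|e^{-(32L/\ell)^{c_0}} .
\]
\end{lemma}

\begin{proof}
The case $L<2\ell$ is trivial, and the case $L=\infty$ follows by a limit. Otherwise let $k_*$ be the largest $k$ with $2^k\ell\le L$. Fix $x$. For $1\le k\le k_*$ put
\[
A=A_x-\omega(A_x),\qquad P_k=P_{b_x(2^k\ell)},\qquad Q_k=1-P_k,\qquad e_k=C\exp(-2^{2c_0k}).
\]
Approximate $A$ and $A^2$ in $b_x(2^{k-1}\ell)$, and apply Lemma \ref{lem:boost} with both lengths equal to $2^{k-1}\ell$. Since $2c_0<\min(\theta,1/4)$, we get
\[
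\|P_kAP_k\|\le e_k,\qquad\|P_k(A^2-\omega(A^2))P_k\|\le e_k^2 .
\]
As $A$ commutes with $P$, we have $\omega(A^2)=\|PAP\Omega\|^2\le e_k^2$. Therefore $\|AP_k\|\le2e_k$.

The operator $Q_kAQ_k-Q_{k-1}AQ_{k-1}$ is self-adjoint and vanishes on the range of $P_k$. Its norm is at most $4e_{k-1}$, because $Q_k-Q_{k-1}\le P_{k-1}$. Also $\|A-Q_{k_*}AQ_{k_*}\|\le4e_{k_*}$. Consequently
\[
\pm A\le2Q_1+4\sum_{k=2}^{k_*}e_{k-1}Q_k+4e_{k_*}.
\]
By Assumption \ref{ass}(iii), the sum of $Q_k$ over $x\in\Lambda$ is at most $C(2^k\ell)^{\nu+a}H$. The sum over $k$ converges, and $2^{k_*}>L/(2\ell)$ gives the stated error term.
\end{proof}

\subsection{Application of the spectral flow}

\begin{proof}[Proof of Theorem \ref{thm:balls}]
There is an even real function $\chi$ with $\int\chi=1$ whose Fourier transform vanishes outside $(-\gamma_0/4,\gamma_0/4)$ and which is $O(e^{-|t|^b})$ for every $b<1$ \cite[Section 2]{BMNS}. Let $\tilde\chi$ be the odd function equal to $\int_t^\infty\chi$ for $t>0$. Put
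\[
\cF_u(A)=\int\chi(t)\tau^u_t(A)\,dt,\qquad\cI_u(A)=\int\tilde\chi(t)\tau^u_t(A)\,dt .
\]
Integration by parts gives $\mathrm i[H(u),\cI_u(A)]=\cF_u(A)-A$. Let $U(0)=1$ and $U'(u)=\mathrm i\,\cI_u(V_j)U(u)$ for $j-1<u<j$. On each such interval, the generator and its commutator with $H$ are bounded and norm continuous. So $U(u)$ preserves the domain of $H$, and $\tilde H(u)=U(u)^*H(u)U(u)$ satisfies
\begin{equation}\label{flow}
\tilde H'(u)=\sum_{x\in\Lambda}A_{u,x},\qquad A_{u,x}=U(u)^*\cF_u(v_{j,x})U(u).
\end{equation}

We first localize $A_{u,x}$. For $|t|\le n$, write $\tau^u_t=(\tau^u_{t/n})^n$ and apply Lemmas \ref{lem:dyn} and \ref{lem:LR} to each factor, with $\rho=(m-1)\ell_j/n$. This gives
\[
\|\tau^u_t(v_{j,x})-\cE_{b_x(m\ell_j)}\tau^u_t(v_{j,x})\|\le Cf_j\,n\,m^\nu e^{-(m-1)/(16n)} .
\]
Take $n=\lceil\sqrt m\rceil$, and use the decay of $\chi$ and $\tilde\chi$ for $|t|>n$. We find
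\[
\|\cF_u(v_{j,x})\|_{x,\ell_j,1/3}+\|\cI_u(v_{j,x})\|_{x,\ell_j,1/3}\le Cf_j .
\]
For small $\epsilon$, conjugation by $U(u)$ is therefore a composition of one $(\ell_i,1/3)$-flow for each $1\le i\le j$. Approximating $\cF_u(v_{j,x})$ in $b_x(\lceil m/2\rceil\ell_j)$ and applying Lemma \ref{lem:LR} once more, we obtain
\begin{equation}\label{Aux}
\|A_{u,x}\|_{x,\ell_j,1/4}\le Cf_j .
\end{equation}

Let $g(u)$ be the difference between the min-max values of $H(u)$ with numbers $\rank P+1$ and $\rank P$. It is continuous, and $g(0)\ge\gamma_0$. Suppose that $g\ge\gamma_0/4$ on $[0,u_0]$. For $u\le u_0$, let $\tilde P(u)$ be the spectral projection of $\tilde H(u)$ for its lowest $\rank P$ eigenvalues. By the choice of $\chi$, each $A_{u,x}$ commutes with $\tilde P(u)$. So does $\tilde H'(u)$, and differentiating the Riesz integral shows that $\tilde P'(u)=0$. Thus $\tilde P(u)=P$.

Lemma \ref{lem:form} now applies to \eqref{flow}, thanks to \eqref{Aux}. Integrating over $u$ gives a real number $E$ with
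\[
\pm\big(\tilde H(u_0)-H-E\big)\le C\epsilon H+C|\Lambda|\sum_jf_je^{-(32L/\ell_j)^{c_0}}\le\beta H+\delta,
\]
provided that $C_0$ is large. Here we used that $n\ge\ell_j/32$ for every $n$ contributing to $f_j$. By the min-max principle, $g(u_0)\ge\frac34\gamma_0-2\delta\ge\gamma_0/2$. By continuity $g$ never reaches $\gamma_0/4$, so the form bound holds at the end of the path.
\end{proof}

\begin{cor}\label{cor:conn}
Let $p>\nu+a-1$. Suppose that the supports of $\Phi$ lie in $\Lambda$ and satisfy $\diam X\le|X|$, as connected subsets of a graph do. Then $\Phi$ can be written in the form \eqref{anchored} with $\sum_nn^{\nu+a}f(n)\le C\|\Phi\|_p$. In particular, if $L=\infty$ or $|\Lambda|=O(L^\nu)$, the gap is stable for small $\|\Phi\|_p$.
\end{cor}

\begin{proof}
For $j\ge0$, let $\Phi(x,2^j)$ be the sum of $\Phi(X)/|X|$ over the supports $X\ni x$ with $2^{j-1}<|X|\le2^j$. We may take $f(2^j)=2^{-(j-1)(p+1)}\|\Phi\|_p$, and $f(n)=0$ for all other $n$.
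\end{proof}

\section{Infinite systems and optimality}\label{sec:last}

\subsection{Stability of the bulk gap}

Let $\Gamma$ be infinite and let Assumption \ref{ass} hold. Let $\Phi$ be an interaction on all of $\Gamma$ which either satisfies $\|\Phi\|_p\le\epsilon$ as in Theorem \ref{thm:main}, or is anchored with $\beta\le1/4$ as in Theorem \ref{thm:balls}. Let $V_\Lambda$ be the sum of its terms supported in $\Lambda$. For local $A$, the norm limit $\mathcal L(A)=\lim_{\Lambda\uparrow\Gamma}[H+V_\Lambda,A]$ exists because $\|\Phi\|_0<\infty$.

\begin{cor}
For every finite $\Lambda$, the operator $H+V_\Lambda$ has a unique ground state $\omega_\Lambda$ and a gap of at least $(1-\beta)\gamma_0$. Every weak-$*$ limit point $\omega'$ of $\omega_\Lambda$ as $\Lambda\uparrow\Gamma$ is a gapped ground state of the perturbed system: for all local $A$,
\[
\omega'\big(A^*\mathcal L(A)\big)\ge(1-\beta)\gamma_0\big(\omega'(A^*A)-|\omega'(A)|^2\big).
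\]
\end{cor}

\begin{proof}
We have $\rank P=1$, and \eqref{spec} holds for arbitrarily small $\delta$. This proves the first claim. It also gives the inequality for $\omega_\Lambda$, with $[H+V_\Lambda,A]$ in place of $\mathcal L(A)$. The inequality passes to the limit.
\end{proof}

\subsection{Examples of instability}

We work in the bulk setting on $\bZ^\nu$ with the $\ell^\infty$ metric, and ignore constant factors in the normalization of $h$. We say that a local observable $V$ \emph{closes the gap} if $V\Omega=0$ and $H+V$ has a negative expectation value. In that case the bottom of the spectrum of $H+sV$ on $\Omega^\perp$ is positive at $s=0$ and negative at $s=1$. At some $s\in(0,1)$ it meets the eigenvalue 0 of $\Omega$.

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $J\ge0$ be an even function on $\bZ^\nu\setminus\{0\}$ that is not summable. For a model with a product ground state and every $s>0$, the gap is closed by a two-body perturbation with $\|\Phi(\{x,y\})\|\le sJ(x-y)$.
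\item[(ii)] Let $\sum_nn^\nu f(n)=\infty$. For every model with nontrivial spins satisfying Assumption \ref{ass} and every $s>0$, the gap is closed by an anchored perturbation with $\|\Phi(x,n)\|\le sf(n)$.
\item[(iii)] Let $\nu\ge2$. There is a model satisfying Assumption \ref{ass}, with $a=0$ and any $q$, whose gap is closed, for each $p<\nu-1$, by perturbations with arbitrarily small $\|\Phi\|_p$. Their supports satisfy $\diam X\le|X|$.
\end{enumerate}
\end{prop}

The model in (iii) is the toric code \cite{Ki} for $\nu=2$ and the X-cube model \cite{VHF} for $\nu=3$. The mechanism is that a product of many checks can have a small support. For the toric code this feature is discussed in \cite{YL} under the name of check soundness.

\begin{proof}
(i) Take $H=\sum_xn_x$, where $n_x$ is a rank one projection on a qubit, and $V=-s\sum_{\{x,y\}\subset\Lambda}J(x-y)n_xn_y$. If $\Lambda$ is a large cube, the state with $n_x=1$ exactly on $\Lambda$ has negative energy.

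(ii) Take $\Phi(x,n)=-sf(n)(1-P_{b_x(n)})$. Choose a local $A$ with $\omega(A)=0$ such that $\psi=A\Omega$ is a unit vector. By LTQO, $\|P_{b_0(r)}\psi\|\le1/2$ for some $r$. For $n\ge2r$, at least $n^\nu$ balls $b_x(n)$ contain $b_0(r)$, and each of them lowers the energy of $\psi$ by at least $\frac34sf(n)$. Finitely many such terms make this energy negative.

(iii) Place $\nu$ qubits at each site. Identify finite subsets of $\bZ^\nu$ with Laurent polynomials over $\mathbb F_2$ in $x_1,\dots,x_\nu$, and let a bar denote the substitution $x_i\mapsto x_i^{-1}$. For a $\nu$-tuple $u$ of such polynomials, $\mathsf X(u)$ and $\mathsf Z(u)$ are the corresponding products of Pauli matrices. Put $\partial_j=1+x_j$ and $m_j=\prod_{i\ne j}\partial_i$. With $e_j$ the standard basis, the checks are
\[
B_y=\mathsf Z\big(x^y(m_1,\dots,m_\nu)\big),\qquad A_{y,j}=\mathsf X\big(x^y(\bar\partial_1e_1+\bar\partial_je_j)\big),\qquad y\in\bZ^\nu,\ 2\le j\le\nu .
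\]
The operator $\mathsf Z(z)$ commutes with all $A_{y,j}$ if and only if $\partial_1z_1=\dots=\partial_\nu z_\nu$. The operator $\mathsf X(u)$ anticommutes with $B_y$ if and only if $x^y$ occurs in $\sum_j\bar m_ju_j$. In particular the checks commute. Let $H$ be the sum of the projections onto their $-1$ eigenspaces. Conditions (i) and (iii) of Assumption \ref{ass} hold, with $a=0$.

To verify LTQO we use that the $\partial_j$ are distinct primes in a unique factorization domain. If $\partial_1z_1=\dots=\partial_\nu z_\nu$, then $z_j=tm_j$ for one polynomial $t$. If $\sum_j\bar m_ju_j=0$, then $u_j=\bar\partial_jt_j$ with $\sum_jt_j=0$. Division by $\partial_j$ or $\bar\partial_j$ keeps a polynomial inside any box that contains it. So a Pauli operator in $b_x(k)$ either anticommutes with a check in $b_x(k+1)$, or is a multiple of a product of checks in $b_x(k+1)$. In both cases the left side of Assumption \ref{ass}(ii) vanishes.

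For a cube $Q$ of $\ell^\nu$ sites, let $B_Q=\prod_{y\in Q}B_y$. Up to translation, $B_Q=\mathsf Z(z)$ with
\[
z_j=(1+x_j+\dots+x_j^{\ell-1})\prod_{i\ne j}(1+x_i^\ell).
\]
Its support lies on the edges of a cube of diameter $\ell$, and has between $\ell$ and $C\ell$ sites. The interaction with terms $-\ell^{-\nu}(1-B_Q)$ annihilates $\Omega$ and has $\|\Phi\|_p\le C\ell^{p+1-\nu}$. This tends to zero as $\ell\to\infty$.

Let $u=e_1\prod_{i\ne1}(1+x_i^{-1}+\dots+x_i^{1-\ell})$, so that $\sum_j\bar m_ju_j=\prod_{i\ne1}(1+x_i^{-\ell})$. The vector $\mathsf X(u)\Omega$ violates exactly $2^{\nu-1}$ checks $B_y$, at mutual distance $\ell$. Each lies in $\ell^\nu$ cubes $Q$, and no cube contains two of them. Keep the terms of the perturbation that belong to these cubes. The vector then has energy $2^{\nu-1}-2\cdot2^{\nu-1}<0$.
\end{proof}

For uniform local gaps and $\nu\ge2$, Corollary \ref{cor:conn} and Proposition \ref{prop:sharp}(iii) identify $\nu-1$ as the critical exponent for connected supports. For arbitrary supports, the critical exponent is at least $\nu-1$ and, by Theorem \ref{thm:main}, finite. Its value remains open.

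\end{document}
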